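\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\title{Quantum Field Fluctuations and the Coexistence of Order and Chaos\\
in a Yang--Mills System at Arbitrarily Low Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study spatially homogeneous $SU(2)\otimes U(1)$ fields with the
Coleman--Weinberg effective potential, keeping the photon, $W$, $Z$ and Higgs
amplitudes dynamical. Under explicit conditions on the masses we prove that
radiative symmetry breaking creates a set of invariant tori of positive measure
near the vacuum. We also prove that it produces no critical density of energy:
every level $E>0$ contains a compact invariant set with positive topological
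entropy. The suppression of this chaos is governed by the Schwinger exponent of
the $W$ boson. The same argument proves that the classical $x^2y^2$ Yang--Mills
system has positive topological entropy.
\end{abstract}

\noindent
Irregular solutions of the Yang--Mills equations have been studied for more than
forty years (for reviews see \cite{Book,SavRev}). Much of what is known concerns
spatially homogeneous fields \cite{BMS}, for which the field equations form a
Hamiltonian system with finitely many degrees of freedom.

For such a system both order and chaos have a precise meaning. Order means that
invariant tori fill a set of positive measure, as in KAM theory. Chaos will mean
here that some compact invariant set has positive topological entropy. Criteria
of local instability suggest where to look for either property, but they prove
neither.

The simplest classical model has the potential $x^2y^2$. Its chaotic behavior
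was found by numerical and approximate methods \cite{MST,CS} and is still studied
by them \cite{Recent}. It is known to be non-integrable \cite{Ziglin}, and a
small stable island was detected in it numerically \cite{DR}. When a Higgs field
makes the gauge fields massive, one observes a transition from order to chaos as
the density of energy grows \cite{Berman,Sal}. Rigorous work on massive models
concerns periodic orbits and non-integrability, see for instance \cite{JL}. For
three or more amplitudes of equal mass there is numerical evidence that resonance
keeps some chaos alive at low energy \cite{CS2}.

Masses can also be generated by quantum fluctuations \cite{CW}. Matinyan and
M\"uller \cite{MM} found that this effect regularizes an abelian model.
Kuvshinov and Kuzmin \cite{KK} extended the conclusion to $SU(2)\otimes U(1)$
theory and estimated a critical density of energy from criteria of local
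instability. Their estimate was refined in \cite{KKP}. Both papers set the
classical photon and $Z$ fields to zero, and in \cite{KK} the omitted fields were
not expected to change the picture.

In this Letter we restore these two fields and treat both order and chaos
rigorously. We prove that the region of order predicted in \cite{KK} exists
(Theorem~\ref{th:order}). Our main result is that chaos nevertheless occurs at
\emph{every} positive density of energy (Theorem~\ref{th:chaos}). The threshold
for the existence of chaos in this theory is therefore exactly zero. The cause
is the photon, which stays massless. Finally we prove that the two classical
models of \cite{KK}, including the $x^2y^2$ system, are chaotic at every energy
(Theorem~\ref{th:class}). We know of no earlier proof of positive entropy for any
of these systems.

Several ideas in the proof are borrowed. The description of motion along a flat
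direction by an adiabatic invariant and its jumps goes back to \cite{CS}. The jump
formula \eqref{jump} below is familiar from particle production \cite{KLS}, and a
photon coupled to one massive mode was studied numerically in \cite{Cooper}.
Chaos produced by a long passage with a rapidly varying phase is known in
celestial mechanics \cite{Moser} and near saddle-center loops \cite{Lerman,GR}.
Controlling a neutral direction by a choice of unstable arcs is in the spirit of
\cite{BBD}. What we add is a differentiable estimate for the whole passage, and a
proof that the $Z$ and Higgs oscillations can be kept small for infinite time.

\medskip
We start from the effective Lagrangian of \cite{KK},
\begin{equation}\label{L}
\mathcal L=-\frac14G^a_{\mu\nu}G^{a\mu\nu}-\frac14H_{\mu\nu}H^{\mu\nu}
+\frac18g^2\rho^2\Big(W_1^2+W_2^2+\frac{Z^2}{\cos^2\theta_w}\Big)
+\frac12\partial_\mu\rho\,\partial^\mu\rho-U(\rho).
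\end{equation}
Here $G^a_{\mu\nu}$ and $H_{\mu\nu}$ are the $SU(2)$ and $U(1)$ field strengths,
$W_a^2=W^a_\mu W^{a\mu}$ (no sum over $a$),
$W^3_\mu=A_\mu\sin\theta_w+Z_\mu\cos\theta_w$, and $0<\theta_w<\pi/2$. Measured
from its minimum, the one-loop potential of \cite{KK} is
\begin{equation}\label{U}
U(\rho)=\Lambda_wg^4\Big[\rho^4\Big(\ln\frac{\rho^2}{v^2}-\frac12\Big)
+\frac{v^4}2\Big],\qquad
\Lambda_w=\frac3{128\pi^2}\Big(1+\frac1{2\cos^4\theta_w}\Big).
\end{equation}
The bare scalar coupling and the renormalization scale enter only through the
vacuum value $v$. We use the notation
\[
m_W=\frac{gv}2,\quad m_Z=\frac{m_W}{\cos\theta_w},\quad
m_H^2=8\Lambda_wg^4v^2,\quad e_0=g\sin\theta_w,\quad c=\cot\theta_w .
\]

We take the homogeneous fields
\[
W^1_1=w(t),\qquad A_3=a(t),\qquad Z_3=z(t),\qquad \rho=\rho(t),
\]
where the lower index is spatial and all other components vanish. The Gauss
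constraints hold because $\varepsilon^{abc}W^b_i\dot W^c_i=0$. The only magnetic
component is $G^2_{13}$, and it enters only the equations for $W^1_1$ and $W^3_3$.
Hence all field equations of \eqref{L} reduce to those of the Hamiltonian
\begin{equation}\label{H}
H=\frac12(\dot a^2+\dot w^2+\dot z^2+\dot\rho^2)+\frac12e_0^2w^2(a+cz)^2
+\frac18g^2\rho^2\Big(w^2+\frac{z^2}{\cos^2\theta_w}\Big)+U(\rho).
\end{equation}
Its value $E$ is the density of energy.

We begin with order. The photon has zero frequency at the vacuum $a=w=z=0$,
$\rho=v$, so the usual theorem on elliptic equilibria does not apply. However, an
oscillating $W$ field gives the photon a small frequency, and one can average in
two stages, following Arnold \cite{Arnold}.

\begin{theorem}\label{th:order}
Let $m_H<2m_Z$, and let $m_W,m_Z,m_H$ be rationally independent. Then every
neighborhood of the vacuum in the phase space of \eqref{H} contains a set of
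positive Lebesgue measure filled by four-dimensional invariant tori with
quasi-periodic motion.
\end{theorem}

Since $m_H^2/m_Z^2=32\Lambda_wg^2\cos^2\theta_w$, the hypotheses hold for almost
all $(g,\theta_w)$ at weak coupling.

\begin{proof}
Put $h=\rho-v$. Scale $w,z,h$ and their momenta by $\varepsilon^2$, the field $a$
by $\varepsilon$, its momentum $p_a$ by $\varepsilon^3$, and $H$ by
$\varepsilon^4$. The equations remain canonical, with Hamiltonian
\[
m\cdot I+\varepsilon^2\Big(\frac12p_a^2+\frac12e_0^2a^2w^2+V_3\Big)
+\varepsilon^3e_0^2c\,azw^2+\varepsilon^4V_4+\dots
\]
Here $m\cdot I=m_WI_W+m_ZI_Z+m_HI_H$ contains the actions of the three massive
oscillators, and $V_k$ is a form of degree $k$ in $w,z,h$. By rational
independence, canonical changes remove the three fast angles up to any fixed
order in $\varepsilon$. The result is
\[
m\cdot I+\frac{\varepsilon^2}2\big(p_a^2+\omega_A^2a^2\big)
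+\varepsilon^4K_4(I,a,p_a)+\dots,\qquad \omega_A=e_0\sqrt{I_W/m_W}.
\]
The polynomial $K_4$ has degree at most four in the fast variables, hence at most
two in $I$. Its Hessian $B$ with respect to $(I_Z,I_H)$ can therefore be computed
at $I_W=0$, where the photon decouples. So $B$ is the constant Birkhoff matrix of
the $(z,h)$ system.

For $I_W>0$ introduce the action $I_A$ and the angle of the slow oscillator. This
change is made canonical by a shift of the angle conjugate to $I_W$. Then average
over the slow angle, the fast actions being parameters. On a fixed complex
neighborhood of $[1,2]^4\times\mathbb T^4$ we obtain $\mathcal H+f$, where
$f=O(\varepsilon^{76})$ and
\[
\mathcal H=m\cdot I+\varepsilon^2\omega_A(I_W)I_A+\varepsilon^4\langle K_4\rangle
+O(\varepsilon^5)
\]
depends on the four actions only. The $(I_W,I_A)$ block of its Hessian is of
order $\varepsilon^2$ and all other entries are $O(\varepsilon^4)$. Therefore
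\begin{equation}\label{det}
\det\mathcal H''=-\varepsilon^{12}\frac{e_0^2}{4m_WI_W}\det B+O(\varepsilon^{13}).
\end{equation}

To find $B$, take units with $v=m_Z=1$ and put $s=m_H^2/m_Z^2$. At $w=0$ we have
$V_3=hz^2+\frac56sh^3$ and $V_4=\frac12h^2z^2+\frac{11}{24}sh^4$. The quartic
normal form is $\langle V_4(q^0)+\frac12\nabla V_3(q^0)\cdot q^1\rangle$, where
$q^0$ is the harmonic motion and $q^1$ is the linear response to the force
$-\nabla V_3(q^0)$. In terms of the squared amplitudes $A_z=2I_Z$ and
$A_h=2I_H/\sqrt s$ it equals
\[
\frac{A_zA_h}8+\frac{11sA_h^2}{64}-\frac{A_zA_h}{2(4-s)}
-\frac{(2A_z+5sA_h)^2}{32s}+\frac{A_z^2}{16(4-s)}+\frac{25sA_h^2}{192}.
\]
Consequently
\[
B_{11}=-\frac{8-3s}{2s(4-s)},\quad B_{12}=-\frac{2(5-s)}{\sqrt s\,(4-s)},\quad
B_{22}=-\frac{23}6,\quad \det B=\frac{21s^2+20s-464}{12s(4-s)^2}.
\]
The determinant is negative for $0<s<4$.

We now use the quantitative KAM theorem \cite[Theorem~1]{BC}. For four degrees of
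freedom and fixed real and complex domains it gives the following. Let
$M_0=\sup\|\mathcal H''\|$ and $\mu=M_0^{-4}\inf|\det\mathcal H''|$. If
$\sup|f|\le C^{-1}M_0\mu^8$, then the points that do not lie on invariant
Diophantine tori have measure at most $C\mu^{-9}(\sup|f|/M_0)^{1/2}$, where $C$
depends only on the domains. In our case $M_0$ is of order $\varepsilon^2$ and,
by \eqref{det}, $\mu$ is of order $\varepsilon^4$. The hypothesis holds for small
$\varepsilon$, and the tori fill all of $[1,2]^4\times\mathbb T^4$ except for a
fraction $O(\varepsilon)$. In the original variables these tori shrink to the
vacuum as $\varepsilon\to0$.
\end{proof}

We now show that this order is never complete. At every energy the system
\eqref{H} has the solution $a=\sqrt{2E}\,t$, $w=z=0$, $\rho=v$, which is a constant
electric field. A small $W$ field slowly reverses the electric field, so that $a$
makes long swings between its zeros. We shall see that the durations of the
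swings can be prescribed. Put
\begin{equation}\label{sigma}
n=\exp\Big(-\frac{\pi m_W^2}{e_0\sqrt{2E}}\Big),\qquad
\sigma=\big(\sqrt{1+n}+\sqrt n\big)^2>1 .
\end{equation}
The number $n$ is the Schwinger factor \cite{Schwinger} for the electric field
$\sqrt{2E}$. Call a pair of positive numbers \emph{admissible} if their ratio
lies in $(\sigma^{-1},\sigma)$ and differs from~$1$. Call a sequence admissible
if all its consecutive pairs are.

\begin{theorem}\label{th:chaos}
Let $m_H\ne m_Z$ and $m_H\ne2m_Z$. Take any $E>0$, any finite set $\mathcal A$ of
positive numbers and any $\Delta>0$. For all sufficiently small $\varepsilon>0$
the level $H=E$ contains a compact invariant set $X$ with the following
properties.
\begin{enumerate}
\item[(i)] For every admissible sequence $(\tau_k)_{k\in\mathbb Z}$ in
$\mathcal A$ there is a solution in $X$ such that the consecutive zeros $t_k$ of
$a(t)$ satisfy $|\varepsilon(t_{k+1}-t_k)-\tau_k|\le\Delta$ for all $k$.
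\item[(ii)] Every solution in $X$ has a positive upper Lyapunov exponent.
\item[(iii)] If $\mathcal A$ consists of $N\ge3$ numbers from $[1,\sigma)$, the
flow on $X$ has positive topological entropy.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. They describe the motion at large $a$, the
crossing of $a=0$, and the return map composed of the two.

Let $a_0=(2E/e_0^2)^{1/4}$ and measure time in units of $(e_0a_0)^{-1}$. In the
theorem this only multiplies $\varepsilon$ by a constant. Put
\[
a=a_0x,\qquad w=a_0\sqrt\varepsilon\,y,\qquad z=a_0\varepsilon u_1,\qquad
\rho=v+a_0\varepsilon u_2 ,
\]
and let $(\kappa,\nu_1,\nu_2)=(m_W,m_Z,m_H)/(e_0a_0)$ and $\gamma=g/(2e_0)$. Then
$n=e^{-\pi\kappa^2}$, and the equations of motion are
\begin{equation}\label{sys}
\begin{aligned}
&\ddot x=-\varepsilon(x+\varepsilon cu_1)y^2,\qquad \ddot y=-\Omega^2y,\qquad
\Omega^2=(x+\varepsilon cu_1)^2+(\kappa+\varepsilon\gamma u_2)^2,\\
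&\ddot u_1+\nu_1^2u_1=-c(x+\varepsilon cu_1)y^2+\varepsilon N_1+O(\varepsilon^2),\\
&\ddot u_2+\nu_2^2u_2=-\gamma(\kappa+\varepsilon\gamma u_2)y^2+\varepsilon N_2
+O(\varepsilon^2).
\end{aligned}
\end{equation}
Here $N_1$ is a multiple of $u_1u_2$, and $N_2$ is a linear combination of
$u_1^2$ and $u_2^2$. The remainders are $\varepsilon^2$ times smooth functions of
$(\varepsilon,u)$. With $p=\dot x$ and bounded $u,\dot u$, the condition $H=E$
reads
\begin{equation}\label{energy}
p^2+\varepsilon(\dot y^2+\Omega^2y^2)=1+O(\varepsilon^2).
\end{equation}
The system has the symmetry $\iota\colon(x,u_1)\mapsto(-x,-u_1)$. For large $|x|$
define the action and phase of the $W$ field, and complex amplitudes of the $Z$
and Higgs fields, by
\begin{gather*}
y=\sqrt{2I/\Omega}\,\sin\varphi,\qquad \dot y=\sqrt{2I\Omega}\,\cos\varphi,\\
\xi_1=e^{-i\nu_1t}\Big(\dot u_1+i\nu_1u_1+\frac{icI}{\nu_1}\operatorname{sgn}x\Big),
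\qquad \xi_2=e^{-i\nu_2t}(\dot u_2+i\nu_2u_2).
\end{gather*}
We write $Y=(I,\xi)$. The symmetry $\iota$ changes the sign of $\xi_1$ and
preserves $I,\varphi,\xi_2$.

Given $M$, take $L_0$ large and consider, for $\varepsilon\ge0$, the domain
\begin{equation}\label{dom}
x\ge L_0,\qquad \varepsilon x\le M,\qquad |p|\le2,\qquad M^{-1}\le I\le M,\qquad
|\xi|\le M .
\end{equation}
Let $\cS^k$ be the class of smooth functions of $(x,p,Y,\varphi,t)$, periodic in
$\varphi$, with the following property on \eqref{dom}: each derivative containing
$j\ge0$ differentiations in $x$ is $O(x^{-k-j})$, uniformly in $\varepsilon$
and~$t$. Note that $\cS^k\cS^l\subset\cS^{k+l}$ and that the constant
$\varepsilon$ belongs to $\cS^1$. In formulas $\cS^k$ stands for some function of
this class.

\begin{lemma}\label{lem:nf}
There is a change of variables, which shifts $x,p$ by terms in $\varepsilon\cS^1$
and $Y,\varphi$ by terms in $\cS^1$, after which \eqref{sys} takes the form
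\begin{equation}\label{nf}
\dot x=p+\varepsilon G_1,\qquad \dot p=-\varepsilon I+\varepsilon G_2,\qquad
\dot Y=G_3/x,\qquad \dot\varphi=x+G_4,
\end{equation}
with $G_i\in\cS^1$ and $\partial_\varphi G_i\in\cS^3$.
\end{lemma}

\begin{proof}
We have $\Omega=x+\cS^1$, and $\dot\Omega\in\cS^0$ does not depend on $\varphi$.
Direct differentiation gives
\begin{gather*}
\dot p=-\varepsilon I(1-\cos2\varphi)+\varepsilon\cS^2,\qquad
\dot I=-I\frac{\dot\Omega}\Omega\cos2\varphi,\qquad
\dot\varphi=\Omega+\frac{\dot\Omega}{2\Omega}\sin2\varphi=x+\cS^1,\\
\dot\xi_1=e^{-i\nu_1t}\Big(cI\cos2\varphi+\frac{ic}{\nu_1}\dot I
+\varepsilon N_1\Big)+\cS^2,\\
\dot\xi_2=e^{-i\nu_2t}\Big(-\frac{\gamma\kappa I}x(1-\cos2\varphi)
+\varepsilon N_2\Big)+\cS^2 .
\end{gather*}
The basic step is this. Suppose the equation for some variable contains a term
$G\in\cS^k$ with zero mean in $\varphi$. Subtract from that variable the function
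$\chi=x^{-1}\partial_\varphi^{-1}G\in\cS^{k+1}$. Since $\dot\chi=G+\cS^{k+1}$,
the term $G$ is replaced by one in $\cS^{k+1}$. A factor $\varepsilon$ in $G$ is
carried along. For large $L_0$ such a change is invertible, and its inverse has
the same form.

Apply the step to $\varepsilon I\cos2\varphi$ in $\dot p$. This brings the first
two equations to the form \eqref{nf}. Apply it next to
$G=cIe^{-i\nu_1t}\cos2\varphi$ in $\dot\xi_1$. Here
$\dot\chi=G-i\nu_1\chi+\cS^2$, and $\chi$ has zero mean. Now $\dot Y\in\cS^1$,
and modulo $\cS^2$ it consists of two kinds of terms.

Terms of the first kind have zero mean in $\varphi$, and the basic step moves
them to $\cS^2$. The others are $\varepsilon e^{-i\nu_kt}N_k$ and
$-\gamma\kappa Ie^{-i\nu_2t}/x$. Substitute in them
\[
u_1=\nu_1^{-1}\operatorname{Im}(e^{i\nu_1t}\xi_1)-cI/\nu_1^2,\qquad
u_2=\nu_2^{-1}\operatorname{Im}(e^{i\nu_2t}\xi_2).
\]
They become finite sums of terms $F(x,Y)e^{i\nu t}$ with $F\in\cS^1$, where $\pm\nu$
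is one of $\nu_2$, $3\nu_2$, $\nu_2\pm\nu_1$, $\nu_2\pm2\nu_1$. By the hypothesis
on the masses, $\nu\neq0$. Subtracting $Fe^{i\nu t}/(i\nu)$ from $\xi_k$ moves
such a term to $\cS^2$, because $\dot F\in\cS^2$. We have reached \eqref{nf} with
$G_i\in\cS^1$.

Suppose finally that all $\partial_\varphi G_i$ lie in $\cS^k$, $k\ge1$. Apply
the basic step to the oscillating parts of the four equations. It shifts $x,p$
by $\varepsilon\cS^{k+1}$, $Y$ by $\cS^{k+2}$ and $\varphi$ by $\cS^{k+1}$. Thus
it replaces each $G_i$ by its mean plus a term in $\cS^{k+1}$. Two such rounds
finish the proof.
\end{proof}

Near a zero of $x$ we compare \eqref{sys} with its limit at $\varepsilon=0$:
\begin{equation}\label{lim}
x=t,\qquad \ddot y+(t^2+\kappa^2)y=0,\qquad \ddot u_1+\nu_1^2u_1=-cty^2,\qquad
\ddot u_2+\nu_2^2u_2=-\gamma\kappa y^2 .
\end{equation}
The equation for $y$ is solved by the Weber functions
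$W(-\kappa^2/2,\pm\sqrt2\,t)$. As $s\to+\infty$ they have the differentiable
asymptotics \cite[\S12.14]{DLMF}
\[
W(-\tfrac{\kappa^2}2,s)=\sigma^{-1/4}\sqrt{2/s}\,\big(\cos\psi+O(s^{-2})\big),\qquad
W(-\tfrac{\kappa^2}2,-s)=\sigma^{1/4}\sqrt{2/s}\,\big(\sin\psi+O(s^{-2})\big),
\]
where $\psi=s^2/4+\frac12\kappa^2\ln s+\mathrm{const}$. So the two solutions are
in quadrature at both ends. Between $t=-\infty$ and $t=+\infty$ the action of
one of them, $y_1$, is multiplied by $\sigma$, and that of the other, $y_2$, by
$\sigma^{-1}$. Normalize both to unit action at $-\infty$ and write a general
non-zero solution as
\[
y=\sqrt J\,(y_1\cos\theta+y_2\sin\theta).
\]
Then the limits $I^\pm$ of $I$ at $t=\pm\infty$ are
\begin{equation}\label{jump}
I^-=J,\qquad I^+=JD(\theta),\qquad
D(\theta)=\sigma\cos^2\theta+\sigma^{-1}\sin^2\theta .
\end{equation}
At $\varepsilon=0$ the equations and changes of Lemma~\ref{lem:nf} do not depend
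on $\xi$. Hence $\xi$ also has limits $\xi^\pm$, and
\begin{equation}\label{kick}
\xi^+=\zeta+Jb(\theta),\qquad \zeta:=\xi^- ,
\end{equation}
where $b=(b_1,b_2)$ is quadratic in $(\cos\theta,\sin\theta)$.

All these limits are attained with error $O(1/|t|)$. With a suitable sign of
$y_2$ we also have $\varphi=\theta+\varphi_0(t)+O(1/|t|)$ as $t\to-\infty$, where
$\varphi_0$ does not depend on the solution. These estimates can be
differentiated in $(J,\theta,\zeta)$ on compact sets, because $\sqrt Ie^{i\varphi}$
is linear and $\xi-\zeta$ is quadratic in $\sqrt J(\cos\theta,\sin\theta)$. For
the same reason the derivatives of $\varphi$ in $(J,\theta,\zeta)$ stay bounded as
$t\to+\infty$.

By \eqref{kick}, each crossing kicks the $Z$ and Higgs oscillators, and the kicks
might accumulate. We shall use later kicks to cancel earlier ones. For this we
must know that they do not vanish, whatever the energy and the masses.

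\begin{lemma}\label{lem:kick}
If $D(\theta)\ne1$, then $b_1(\theta)\ne0$ and $b_2(\theta)\ne0$.
\end{lemma}

\begin{proof}
Let $Q=y^2$ and $\hat Q(\nu)=\int Qe^{-i\nu t}dt$, in the sense of
distributions. One integration by parts in the equation for $I$ gives
$I=I^\pm+O(t^{-2})$. Therefore
\begin{equation}\label{Q}
|t|\,Q=I^\pm(1-\cos2\varphi)+O(t^{-2}),\qquad t\to\pm\infty .
\end{equation}
Since $\dot\varphi=|t|+O(1/|t|)$, integration by parts shows that the integrals
of $e^{-i\nu t}\cos2\varphi$ and $t^{-1}e^{-i\nu t}\cos2\varphi$ converge at
infinity, uniformly for bounded $\nu$. From \eqref{lim},
\[
\xi_1(L)-\xi_1(-L)=-c\int_{-L}^LtQe^{-i\nu_1t}dt
+\frac{ic}{\nu_1}\big(I(L)e^{-i\nu_1L}+I(-L)e^{i\nu_1L}\big).
\]
Up to $o(1)$, the last term is $-c$ times the Fourier transform of the constant
tails $\pm I^\pm$ of $tQ$ on $\pm t>L$. Letting $L\to\infty$ here and in the
analogous formula for $\xi_2$, we get
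\[
Jb_1=-ic\,\hat Q'(\nu_1),\qquad Jb_2=-\gamma\kappa\,\hat Q(\nu_2).
\]
The square of a solution of the Weber equation satisfies
$\dddot Q+4(t^2+\kappa^2)\dot Q+4tQ=0$. Hence
\begin{equation}\label{ode}
\hat Q''+\nu^{-1}\hat Q'+(\nu^2/4-\kappa^2)\hat Q=0,\qquad \nu>0 .
\end{equation}
By \eqref{Q}, only the tails $I^\pm/|t|$ of $Q$ give a contribution to $\hat Q$
that is discontinuous at $\nu=0$. Thus, with a real constant $C$,
\[
\hat Q(\nu)=-(I^++I^-)\ln\nu+C-\frac{i\pi}2(I^+-I^-)+o(1),\qquad\nu\to+0 .
\]
The real and imaginary parts of $\hat Q$ both solve \eqref{ode}. The first is
unbounded at zero. If $I^+\ne I^-$, the second has a finite non-zero limit there.
They are then linearly independent, and their Wronskian vanishes nowhere on
$\nu>0$. So neither $\hat Q$ nor $\hat Q'$ has a positive zero.
\end{proof}

Let $\Sigma$ be the section $x=0$, $p>0$ of the energy level. A point of $\Sigma$
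is determined by $(y,\dot y,u,\dot u)$. If $(y,\dot y)\ne0$, we assign to it the
parameters $(J,\theta,\zeta)\in(0,\infty)\times\mathbb T\times\mathbb C^2$ of the
solution of \eqref{lim} with the same data at $t=0$. These are smooth coordinates
independent of $\varepsilon$. Through \eqref{jump} and \eqref{kick}, $I^+$ and
$\xi^+$ become functions on $\Sigma$. Follow a solution of \eqref{sys} from
$\Sigma$ until the next zero of $x$, at time $T$, and then apply $\iota$. This
defines a map $P\colon(J,\theta,\zeta)\mapsto(J',\theta',\zeta')$. Put
$R(T)=\operatorname{diag}(-e^{i\nu_1T},e^{i\nu_2T})$.

\begin{lemma}\label{lem:ret}
Let $\mathcal K$ be a compact set of values of $(J,\theta,\zeta)$. For small
$\varepsilon$, the time $T$ and the map $P$ are defined and smooth near
$\mathcal K$. As $\varepsilon\to0$, uniformly on $\mathcal K$,
\begin{equation}\label{C0}
J'=I^++o(1),\qquad \varepsilon T=2/I^++o(1),\qquad \zeta'=R(T)\xi^++o(1),
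\end{equation}
and the differentials satisfy
\begin{equation}\label{C1}
\varepsilon^2d\theta'=-\frac4{3(I^+)^3}\,dI^++o(1),\qquad
\varepsilon^2dJ'=o(1),\qquad \varepsilon^2d\zeta'=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Choose $M$ so that $4/M\le I^+\le M/2$ and $|\xi^+|\le M/2$ on $\mathcal K$. Let
$L\ge2L_0$ be large. The constants in $O(\cdot)$ will not depend on $L$ or
$\varepsilon$, and $o(1)$ will refer to $\varepsilon\to0$ at fixed $L$. We write
$\approx$ for equality up to $O(1/L)+o(1)$. The assertions do not involve $L$, so
it suffices to prove them with errors of this kind.

On bounded time intervals the solutions of \eqref{sys} depend smoothly on
$\varepsilon$ and on the data. Hence $x$ reaches $L$ at a time $t_1=L+o(1)$, with
$p=1+o(1)$ and $Y\approx(I^+,\xi^+)$. Let $[t_1,t_2]$ be the largest interval on
which $x\ge L$, $\varepsilon t\le M$ and \eqref{dom} holds.

On this interval $x$ is concave by \eqref{sys}. By \eqref{energy}, $|p|\ge1/2$
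wherever $\varepsilon x\le1/(4M)$. There we use $x$ as the variable of
integration, and elsewhere we use $t\le M/\varepsilon$. On any subinterval where
the minimum of $x$ is $x_0$, this gives
\begin{equation}\label{int}
\int x^{-k}dt=O(x_0^{1-k}),\qquad k\ge2 .
\end{equation}
It also gives $t=O(x)$ as long as $x$ increases. Clearly $x=O(t)$ throughout.

From \eqref{nf} and \eqref{int} we get $Y\approx(I^+,\xi^+)$ and
$p\approx1-\varepsilon I^+t$ on $[t_1,t_2]$. Together with \eqref{energy}, this
shows that $\varepsilon t\le M$ and all inequalities \eqref{dom} are strict at
$t_2$. Hence $x(t_2)=L$, $p(t_2)=-1+o(1)$ and $\varepsilon t_2\approx2/I^+$.
Comparing again with $\varepsilon=0$, we see that $x$ has a simple zero at
$T=t_2+L+o(1)$. Apply $\iota$ and move the origin of time to $T$. Then
$\xi(t_2)$ turns into $R(T)\xi(t_2)$, and the values of $I,\xi$ at the new time
$-L+o(1)$ are $\approx J',\zeta'$. This proves \eqref{C0}.

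To prove \eqref{C1}, let $\delta$ denote the derivative at fixed $t$ along a unit
vector tangent to $\Sigma$. We work in the variables of Lemma~\ref{lem:nf} and put
\[
\|\delta\|=|\delta Y|+|\delta p|+\frac{|\delta x|}x+\frac{|\delta\varphi|}{x^2},
\qquad \omega=\frac{t^2}{x^2},\qquad K=\max_{[t_1,t_2]}\frac{\|\delta\|}\omega .
\]
Since $G_i\in\cS^1$ and $\partial_\varphi G_i\in\cS^3$, we have
$\delta G_i=O(\|\delta\|/x)$. The variational equations are therefore
\begin{equation}\label{var}
\begin{aligned}
\delta\dot Y&=O(K\omega/x^2),&\qquad
\delta\dot p&=-\varepsilon\,\delta I+O(\varepsilon K\omega/x),\\
\delta\dot x&=\delta p+O(\varepsilon K\omega/x),&\qquad
\delta\dot\varphi&=\delta x+O(K\omega/x).
\end{aligned}
\end{equation}
At $t_1$ we have $\delta Y,\delta\varphi=O(1)$, $\delta I\approx dI^+$ and
$\delta x,\delta p=o(1)$. Without the $O$-terms, the solution of \eqref{var} with
these data has
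\[
\delta Y,\delta p=O(1),\qquad \delta x=O(t),\qquad
\delta\varphi=-\tfrac16\varepsilon(t-t_1)^3\,\delta I(t_1)+O(1)+o(1)\,t^2 ,
\]
and so it satisfies $\|\delta\|=O(\omega)$.

To estimate the effect of the $O$-terms, split the integrals at the maximum of
$x$. Before the maximum $\omega=O(1)$, and after it \eqref{int} applies with
$x_0=x(t)$. Hence
\[
\int_{t_1}^t\frac\omega{x^2}=O\Big(\frac1L+\frac\omega x\Big),\qquad
\int_{t_1}^t\frac\omega x=O\Big(\frac tL+\omega\Big),\qquad
\int_{t_1}^t\omega=O\Big(\frac{t^2}L\Big),
\]
where the right-hand sides are taken at time $t$. Integrate the four equations
\eqref{var} in turn. The $O$-terms contribute to
$\delta Y,\delta p,\delta x,\delta\varphi$, respectively,
\begin{equation}\label{rem}
K\,O\Big(\frac1L+\frac\omega x\Big),\qquad
K\,O\Big(\frac{\varepsilon t}L+\varepsilon\omega\Big),\qquad
K\,O\Big(\frac{\varepsilon t^2}L\Big),\qquad K\,O\Big(\frac{t^2}L\Big).
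\end{equation}
Each of these adds $O(K\omega/L)$ to $\|\delta\|$. Thus $K\le O(1)+O(K/L)$, and
$K=O(1)$ for large $L$. At $t_2$ we now obtain from \eqref{rem}
\[
\varepsilon^2\delta\varphi\approx-\frac{(\varepsilon t_2)^3}6\,dI^+
\approx-\frac{4\,dI^+}{3(I^+)^3},\qquad \varepsilon^2\delta Y\approx0,\qquad
\varepsilon^2\delta x,\ \varepsilon^2\delta p=o(1).
\]
By the form of the change in Lemma~\ref{lem:nf}, the same relations hold in the
original variables.

On $[t_2,T]$ this bounded vector evolves, up to $o(1)$, by the variational
equations at $\varepsilon=0$. Hence $\varepsilon^2\delta x(T)=o(1)$, so
$\varepsilon^2dT=o(1)$ and the projection onto the section changes the vector by
$o(1)$. Finally, for \eqref{lim} the differential of the map
$(J,\theta,\zeta)\mapsto(I,\varphi,\xi)$ at $t=-L$ is the identity up to
$O(1/L)$. This proves \eqref{C1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
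Replace each $\tau\in\mathcal A$ by the action $j=2/\tau$, which preserves
admissibility. We may assume that admissible pairs exist. For each such pair
$(j,j')$ there is a unique $\theta_{jj'}\in(0,\pi/2)$ with
$jD(\theta_{jj'})=j'$, and $D'(\theta_{jj'})\ne0$. Put
$\beta_{jj'}=jb(\theta_{jj'})$. By Lemma~\ref{lem:kick}, all components of these
finitely many vectors have modulus at least some $\beta_0>0$.

We first show that a well-timed kick keeps the amplitudes in a fixed ball. There
are $r,\eta,T_1>0$ such that, for every $|\xi|\le r$ and every
$\beta=\beta_{jj'}$, each interval of length $T_1$ contains a time $T$ with
\begin{equation}\label{ctrl}
|R(T)\xi+\beta|\le r-4\eta .
\end{equation}
Indeed, $|R(T)\xi+\beta|^2=|\xi|^2+|\beta|^2+2F(T)$, where
\[
F(T)=A_1\cos(\nu_1T+\phi_1)+A_2\cos(\nu_2T+\phi_2),\qquad A_k=|\xi_k\beta_k| .
\]
Let $A_k$ be the larger amplitude, so that $A_k\ge\beta_0|\xi|/\sqrt2$. Average
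$F$ over the interval with the non-negative weight $1-\cos(\nu_kT+\phi_k)$. Since
$\nu_1\ne\nu_2$, the result is $-A_k/2+O(A_k/T_1)$. For large $T_1$ there is
therefore a point where $F\le-\beta_0|\xi|/4$. At that point
\[
|R(T)\xi+\beta|^2\le|\xi|^2-\tfrac12\beta_0|\xi|+|\beta|^2
\le\max\big(0,\;r^2-\tfrac12\beta_0r\big)+|\beta|^2 .
\]
The right-hand side is less than $r^2$ for large $r$, and \eqref{ctrl} follows.

For each admissible pair define a compact box in $\Sigma$,
\[
\cB(j,j')=\big\{\,|J-j|\le\ell,\quad 0\le\theta\le\pi/2,\quad |I^+-j'|\le\ell,
\quad|\xi^+|\le r\,\big\}.
\]
In it $\theta=\theta_{jj'}+O(\ell)$. Call a tangent vector \emph{flat} if
$|d(J,\zeta)|\le\alpha|d\theta|$. Fix $\alpha$ and $\ell$ so small that flat
vectors in the boxes satisfy $|dI^+|\ge c_0|d\theta|$ with $c_0>0$. A
\emph{crossing arc} of $\cB(j,j')$ is a smooth arc in the box, with flat
tangents, along which $I^+$ runs through $[j'-\ell,j'+\ell]$. Decrease $\ell$
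until the following hold:
\begin{itemize}
\item the intervals $[j-\ell,j+\ell]$ are disjoint, and an admissible pair stays
admissible when each member is moved by at most $\ell$;
\item $|Jb(\theta)-\beta_{jj'}|\le\eta$ and $|2/I^+-2/j'|\le\Delta/2$ in
$\cB(j,j')$;
\item $\xi^+$ varies by at most $\eta$ along any crossing arc.
\end{itemize}
Every box has a crossing arc with $J=j$ and $\zeta=0$, by \eqref{ctrl} with
$\xi=0$. Apply Lemma~\ref{lem:ret} to the union of the boxes. By \eqref{C1}, the
image of a flat vector satisfies
\begin{equation}\label{cone}
|d\theta'|\ge c_1\varepsilon^{-2}|d\theta|,\qquad
|d(J',\zeta')|=o(1)\,|d\theta'|,\qquad c_1>0 .
\end{equation}
In particular it is flat again for small $\varepsilon$.

Let $(j,j')$ and $(j',j'')$ be admissible, and let $\Gamma$ be a crossing arc of
$\cB(j,j')$. We claim that $P(\Gamma)$ contains a crossing arc of $\cB(j',j'')$
once $\varepsilon$ is small, uniformly in $\Gamma$. Let $\xi^0$ be the value of
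$\xi^+$ at some point of $\Gamma$. On the part of $\Gamma$ where
$|I^+-j'|\le\ell/2$, the time $T$ covers an interval of length of order
$1/\varepsilon$, by \eqref{C0}. So this part contains a point whose return time
$T_0$ satisfies \eqref{ctrl} for $\xi^0$ and $\beta_{j'j''}$.

By \eqref{cone}, on a subarc of length $O(\varepsilon^2)$ starting at this point
the angle $\theta'$ changes monotonically by $4\pi$, while $J'$ and $\zeta'$
change by $o(1)$. Hence $P(\Gamma)$ contains a flat graph over
$0\le\theta'\le\pi/2$ on which, by \eqref{C0},
\[
|J'-j'|\le\ell,\qquad |\zeta'-R(T_0)\xi^0|\le2\eta .
\]
Along this graph $J'D(\theta')$ passes from above $j''+\ell$ to below $j''-\ell$.
Take a piece on which it runs exactly through $[j''-\ell,j''+\ell]$. On that piece
\[
|\zeta'+J'b(\theta')|\le|R(T_0)\xi^0+\beta_{j'j''}|+2\eta+\eta<r .
\]
The piece is thus a crossing arc of $\cB(j',j'')$, as claimed.

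By induction, every finite admissible word is followed by some orbit of $P$. By
compactness, for every admissible sequence $(j_k)_{k\in\mathbb Z}$ there is a
full orbit whose $k$-th point lies in $\cB(j_{k-1},j_k)$. Let $X_0$ be the set of
points of all such orbits, and let $X$ be the set swept out from $X_0$ by the
flow. Both sets are compact. Assertion (i) follows from \eqref{C0}. Assertion
(ii) follows from \eqref{cone}, since $T$ is bounded on $X_0$.

The boxes are disjoint, so the itinerary is a continuous map of $X_0$ onto the
space of admissible sequences, and it carries $P$ to the shift. In case (iii) a
sequence is admissible exactly when neighboring symbols differ. Hence $P$ has
entropy at least $\ln(N-1)$ on $X_0$. The first return map of the flow to
$\Sigma$ is $P^2$, and its return time is bounded on $X_0$. By the variational
principle and Abramov's formula, the flow on $X$ has entropy at least
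$\ln(N-1)/\max_{X_0}T>0$.
\end{proof}

The proof used only that $U$ is smooth near a non-degenerate minimum $v>0$.
Theorem~\ref{th:chaos} therefore holds for any such effective potential. It also
holds for the boson sector of the Standard Model with its tree-level potential,
where $m_Z<m_H<2m_Z$.

We now compare this with the classical situation. Without quantum corrections,
both model systems of \cite{KK} have the form
\begin{equation}\label{cl}
H_{\rm cl}=\frac12(\dot q_1^2+\dot q_2^2)+\frac12e_0^2q_1^2q_2^2
+\frac\lambda{4!}q_2^4 ,
\end{equation}
with suitable constants $e_0>0$ and $\lambda\ge0$. The case $\lambda=0$ is the
$x^2y^2$ system.

\begin{theorem}\label{th:class}
For every $E>0$ the conclusions of Theorem~\ref{th:chaos} hold for \eqref{cl},
with $q_1$ in place of $a$ and with $\sigma=3+2\sqrt2$.
\end{theorem}

\begin{proof}
Put $q_1=a_0x$ and $q_2=a_0\sqrt\varepsilon\,y$. We obtain \eqref{sys} and
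\eqref{energy} with $\kappa=0$ and without the variables $u$. The equation for $y$
has the extra force $-\varepsilon\lambda y^3/(6e_0^2)$. It adds terms of class
$\varepsilon\cS^2\subset\cS^3$ to $\dot I$ and $\dot\varphi$, so
Lemmas~\ref{lem:nf} and~\ref{lem:ret} remain valid, with $n=1$ in \eqref{sigma}.
The proof of Theorem~\ref{th:chaos} applies with all conditions on $\xi$ and
$\zeta$ deleted. Lemma~\ref{lem:kick} and \eqref{ctrl} are not needed.
\end{proof}

Theorems~\ref{th:chaos} and~\ref{th:class} measure the influence of quantum
fluctuations. By \eqref{jump} and \eqref{C0}, the ratios of consecutive long
swings fill the interval $[\sigma^{-1},\sigma]$ as $\varepsilon\to0$, so $\sigma$
cannot be increased for solutions of this type. Classically $\sigma=3+2\sqrt2$ at
all energies. With radiative corrections, \eqref{sigma} gives
\[
\ln\sigma=2\operatorname{arsinh}\exp\Big(-\frac12\sqrt{\frac{E_*}E}\,\Big),\qquad
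E_*=\frac{\pi^2g^2v^4}{32\sin^2\theta_w}.
\]
The classical value is recovered for $E\gg E_*$. For $E\ll E_*$ the quantity
$\ln\sigma$ is smaller than any power of $E$, but it stays positive. The scale
$E_*$ has the same form $g^2v^4$ as the critical density estimated in \cite{KK}
for a frozen Higgs field. Here it marks a smooth crossover.

In conclusion, radiative symmetry breaking in $SU(2)\otimes U(1)$ theory creates
regular motion of positive measure near the vacuum, and yet chaotic motion exists
at every positive density of energy. The chaotic solutions solve all field
equations of \eqref{L}, so they persist in any larger class of field
configurations. They have no counterpart in the low-energy dynamics of the
truncations of \cite{KK,KKP}, which omit the photon.

As in those papers, our statements concern classical motion in the effective
potential and not the full quantum evolution. We have not shown that the chaotic
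solutions fill a set of positive measure. That question remains open for both
\eqref{H} and \eqref{cl}.

\end{document}
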